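\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the long-time asymptotics for the nonlocal nonlinear Schr\"odinger equation with step-like initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rybalko and Shepelsky on the long-time behavior of solutions of
\[
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0
\]
whose initial data are a compact perturbation of a step from $0$ to $A>0$. From the Jost solutions we build a single matrix with one pole and a small jump. The asymptotics then follows from Cauchy's formula and the evaluation of two residues. No distinction between generic and non-generic data is needed, and there are no estimates on a cross through the stationary point. The proof also identifies the term of order $t^{-1}\ln t$ and restores a factor missing from the amplitudes on rays where a reflection coefficient vanishes.
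\end{abstract}

\section{Introduction}

Let $A,L>0$. This paper concerns the Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{align}
\label{nnls}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0, && x\in\mathbb R,\ t>0,\\
&q(x,0)=q_0(x), && x\in\mathbb R,
\end{align}
where the bar is complex conjugation and
\begin{equation}\label{step}
q_0(x)=0\ \text{ for } x<-L,\qquad q_0(x)=A\ \text{ for } x>L.
\end{equation}
\end{subequations}

Equation \eqref{nnls} is due to Ablowitz and Musslimani \cite{AM}. Rybalko and Shepelsky \cite[Theorem~1]{RS} determined the behavior of the solution of \eqref{ivp} along the rays $x/t=\mathrm{const}\ne0$, assuming that it exists and that two spectral conditions hold. For $x<0$ it decays at a power rate that depends on the ray. For $x>0$ it tends to a nonzero limit, which also depends on the ray.

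Their proof uses the Deift--Zhou method \cite{DZ}. It starts from a Riemann--Hilbert (RH) problem with a pole at a point $ik_1$ and a singularity on the contour at $k=0$, of one type for generic data and of another for non-generic data. A deformation turns this singularity into a second pole, and a Blaschke--Potapov factor removes both poles. The remaining problem is compared with the parabolic cylinder model of Its \cite{I}, with coefficients frozen at the stationary point. For the error analysis the authors refer to their work on decaying data \cite{RS0}, which adapts the estimates of Lenells \cite{Len}. Rays on which a reflection coefficient vanishes require a further reference. The later treatments of related step problems known to us, such as \cite{RS1,RS2,XF}, follow the same general scheme. The $\bar\partial$ version of the method \cite{DM} lowers the regularity required of the data, but it too freezes the coefficients and estimates the resulting error.

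Our aim is to prove the theorem without most of these steps. We use three observations.
\begin{enumerate}[(1)]
\item By \eqref{step}, each Jost solution is an entire matrix times an explicit triangular one. Its behavior at $k=0$ is therefore immediate, whatever the data.
\item One can use the right Jost solution itself in a sector wide enough to contain both $0$ and $ik_1$. Then no pole at $ik_1$ arises, and the pole at $0$ costs one scalar division.
\item If the order of the parabolic cylinder functions depends on $k$, the local model is exact and leaves no jump near the stationary point. On a circle of radius $1/\ln t$ the variation of the order costs only a bounded factor.
\end{enumerate}

Several ingredients are borrowed. The function $\delta$ and the four rays are those of \cite{DZ}, and the residue condition at $k=0$ appears in \cite{RS}. Exact parametrices of variable order were used for Fredholm determinants by Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST} and, with parabolic cylinder functions, by Kozlowski \cite{K}. Bilman and Miller \cite{BM} use an entire solution of the Lax pair to avoid spectral singularities. Our large-$k$ estimate rests on the known fact that the flow preserves Weyl solutions; see, e.g., \cite{FKRS}. Logarithmic corrections are familiar for local equations \cite{DZ94}.

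Beyond elementary analysis, we quote only classical formulas for the parabolic cylinder function and the $L^2$ boundedness of the Cauchy operator. No result of \cite{RS} or \cite{RS0} is used. Section~2 treats the Jost solutions. Section~3 contains the RH problem and the main result, Theorem~\ref{main}. Remark~\ref{compare} deduces the statement of \cite{RS} from it, and Remark~\ref{fix} explains two points at which that statement needs adjustment.

\section{Jost solutions and the scattering transform}

\subsection{Eigenfunctions}

As in \cite{RS}, the existence of the solution is a hypothesis. By a solution of \eqref{ivp} we mean a classical solution of \eqref{nnls} for $t>0$ such that $q(\cdot,t)\to q_0$ in $L^1_{\rm loc}$ as $t\to0$, the derivative $q_x(\cdot,t)$ is bounded for each $t>0$, and
\begin{equation}\label{class}
\sup_{0<t\le T}\|q(\cdot,t)\|_\infty<\infty,\qquad
\int_0^T\|q_x(\cdot,t)\|_\infty\,dt<\infty\qquad\text{for all }T>0.
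\end{equation}
This includes every solution, smooth up to $t=0$, for which the limits used in \cite{RS} ($q\to0$ or $A$, and $q_x\to0$, as $x\to\mp\infty$) hold locally uniformly in $t$; see also Remark~\ref{setting}. It allows $q_0$ to have jumps.

Put $r(x,t)=\bar q(-x,t)$ and $\sigma_3=\operatorname{diag}(1,-1)$. Equation \eqref{nnls} expresses the compatibility of the Lax pair
\begin{gather}\label{lax}
\Phi_x=(-ik\sigma_3+U)\Phi,\qquad \Phi_t=(-2ik^2\sigma_3+V)\Phi,\\
\nonumber
U=\begin{pmatrix}0&q\\-r&0\end{pmatrix},\qquad
V=\begin{pmatrix}iqr&2kq+iq_x\\-2kr+ir_x&-iqr\end{pmatrix}.
\end{gather}
By \eqref{class}, solutions of \eqref{lax} extend continuously to $t=0$, where they solve the $x$-equation with potential $q_0$. Let $F_\pm(x,t,k)$ be the matrix solutions with $F_\pm(\pm L,0,k)=I$. They are entire in $k$ and have determinant $1$. By Gronwall's inequality they are $O(e^{C|k|^2})$ for fixed $(x,t)$. Define
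\begin{equation}\label{jost}
\Phi_1=F_-N_-e^{ikL\sigma_3},\quad \Phi_2=F_+N_+e^{-ikL\sigma_3},\quad
N_-=\begin{pmatrix}1&0\\ \frac{A}{2ik}&1\end{pmatrix},\quad
N_+=\begin{pmatrix}1&\frac{A}{2ik}\\0&1\end{pmatrix}.
\end{equation}
At $t=0$ these are the Jost solutions of $q_0$: we have $\Phi_1=N_-e^{-ikx\sigma_3}$ for $x\le-L$ and $\Phi_2=N_+e^{-ikx\sigma_3}$ for $x\ge L$. Set
\[
\Psi_j=\Phi_je^{i\Theta\sigma_3},\qquad \Theta=kx+2k^2t.
\]
We write $X^{(l)}$ for the $l$-th column of a matrix $X$, and $e_l=I^{(l)}$. It is clear from \eqref{jost} that $k\Psi_1$, $k\Psi_2$ and $\Psi_2^{(1)}$ are entire, and that
\begin{equation}\label{res}
\Res_{k=0}\Psi_2^{(2)}=\frac{A}{2i}\,\Psi_2^{(1)}\big|_{k=0}.
\end{equation}

\subsection{Scattering data}

For $k\ne0$ we have $\Phi_1=\Phi_2S(k)$, where
\begin{equation}\label{S}
S=e^{ikL\sigma_3}N_+^{-1}F_-(L,0,k)N_-e^{ikL\sigma_3}
=\begin{pmatrix}a_1&-\tilde b\\ b&a_2\end{pmatrix},\qquad \det S=1.
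\end{equation}
Let $\Lambda=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At $t=0$ the map $\Phi(x,k)\mapsto\Lambda\overline{\Phi(-x,-\bar k)}\Lambda$ preserves the $x$-equation and interchanges $\Phi_1$ and $\Phi_2$. Hence $S^{-1}(k)=\Lambda\overline{S(-\bar k)}\Lambda$, and so $\tilde b(k)=\overline{b(-\bar k)}$. The reflection coefficients are
\begin{equation}\label{refl}
r_1=\frac b{a_1},\qquad r_2=\frac{\tilde b}{a_2},\qquad\text{so that}\qquad 1+r_1r_2=\frac1{a_1a_2}.
\end{equation}

The $n$-th term of the Picard series for $F_-(L,0,k)$ is bounded by $e^{2L|\Im k|}C^n/n!$. For $n\ge1$ it is $o(e^{2L|\Im k|})$ as $k\to\infty$, by the Riemann--Lebesgue lemma. Thus $F_-(L,0,k)=e^{-2ikL\sigma_3}+o(e^{2L|\Im k|})$, and \eqref{S} gives, as $k\to\infty$,
\begin{equation}\label{Sinf}
a_1\to1\ \ (\Im k\ge0),\qquad a_2\to1\ \ (\Im k\le0),\qquad b,\tilde b=o(e^{4L|\Im k|}).
\end{equation}

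The columns of the identities $\Phi_1=\Phi_2S$ and $\Phi_2=\Phi_1S^{-1}$ read
\begin{subequations}\label{four}
\begin{align}
\label{four-a}
\Psi_1^{(1)}-a_1\Psi_2^{(1)}&=b\,e^{2i\Theta}\Psi_2^{(2)},\\
a_1\Psi_1^{(2)}-\Psi_2^{(2)}&=-\tilde b\,e^{-2i\Theta}\Psi_1^{(1)},\\
a_2\Psi_1^{(1)}-\Psi_2^{(1)}&=b\,e^{2i\Theta}\Psi_1^{(2)},\\
\Psi_1^{(2)}-a_2\Psi_2^{(2)}&=-\tilde b\,e^{-2i\Theta}\Psi_2^{(1)}.
\end{align}
\end{subequations}
They are ordered so that, for $t>0$, the exponential in the $n$-th line decays in the $n$-th quadrant.

\subsection{Behavior for large $k$}

\begin{proposition}\label{largek}
Fix $x\in\mathbb R$ and $t>0$. Then $\Psi_j^{(l)}=e_l+O(1/k)$ as $k\to\infty$, uniformly for $\arg k$ in compact subsets of the following intervals:
\[
\Psi_1^{(1)}:\ (0,\tfrac{3\pi}2),\qquad \Psi_1^{(2)}:\ (\tfrac\pi2,2\pi),\qquad
\Psi_2^{(1)}:\ (-\pi,\tfrac\pi2),\qquad \Psi_2^{(2)}:\ (-\tfrac\pi2,\pi).
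\]
Moreover,
\begin{equation}\label{recover}
q=\lim_{k\to i\infty}2ik(\Psi_2)_{12},\qquad r=\lim_{k\to i\infty}2ik(\Psi_1)_{21}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: half-planes.} Write $\Phi_1^{(1)}=(f_1,f_2)^T$. Let $\kappa$ bound $|q|$ up to time $t$, and let $\Im k>\kappa$. At time $0$ we have $f_1,f_2\to0$ as $x\to-\infty$. By the $t$-equation, \eqref{class} and Gronwall's inequality, this remains true up to time $t$. The $x$-equation gives
\[
(|f_1|^2-|f_2|^2)_x\ge2(\Im k-\kappa)(|f_1|^2+|f_2|^2)>0.
\]
Hence $m=f_2/f_1$ satisfies $|m|<1$. Since $m_x=2ikm-r-qm^2$, it follows that
\[
m(x)=-\int_{-\infty}^xe^{2ik(x-y)}(r+qm^2)(y)\,dy.
\]
Let $k\to\infty$ with $\arg k$ in a compact subset of $(0,\pi)$. The last formula gives $m=O(1/k)$. Integrating the term with $r$ by parts, we then get
\[
2ikm=r+O\big((1+\|q_x\|_\infty)/k\big).
\]
The function $f_1e^{i\Theta}$ equals $1$ at $(-L,0)$, and
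\begin{align*}
\partial_t\ln(f_1e^{i\Theta})&=iqr+(2kq+iq_x)m=O\big((1+\|q_x\|_\infty)/k\big),\\
\partial_x\ln(f_1e^{i\Theta})&=qm=O(1/k).
\end{align*}
Integration from $(-L,0)$ to $(-L,t)$ and then to $(x,t)$ yields $f_1e^{i\Theta}=1+O(1/k)$. This proves the estimate for $\Psi_1^{(1)}$ on $(0,\pi)$ and the formula for $r$.

Interchanging the two components, the two ends of the axis, or both, we obtain the estimate for $\Psi_2^{(2)}$ in the upper half-plane, the formula for $q$, and the estimates for $\Psi_1^{(2)}$ and $\Psi_2^{(1)}$ in the lower half-plane. In particular, in closed subsectors of the upper and lower half-planes respectively,
\begin{equation}\label{ainf}
a_1=\det(\Psi_1^{(1)},\Psi_2^{(2)})=1+O(1/k),\qquad a_2=\det(\Psi_2^{(1)},\Psi_1^{(2)})=1+O(1/k).
\end{equation}

\emph{Step 2: one more quadrant.} In closed subsectors of $0<\arg k<\pi/2$, the right side of \eqref{four-a} is $O(e^{-c|k|^2})$ by \eqref{Sinf}. So $\Psi_2^{(1)}=e_1+O(1/k)$ there. The entire function $k(\Psi_2^{(1)}-e_1)$ has order at most $2$ and is now known to be bounded on the rays $\arg k=\pm\pi/8$. By the Phragm\'en--Lindel\"of principle it is bounded between them. The other three lines of \eqref{four} treat the other three columns in the same way.
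\end{proof}

\begin{remark}\label{setting}
In \cite{RS}, $q(\cdot,t)$ has integrable tails, and the solutions normalized at $x=\pm\infty$ are taken to satisfy both equations \eqref{lax}. They coincide with \eqref{jost}, since they do so at $t=0$. In that setting Step~1 can be replaced by the usual Volterra estimate, which holds up to the real axis. Below we use only \eqref{recover}, \eqref{ainf} and the limits $\Psi_j^{(l)}\to e_l$.
\end{remark}

\section{The long-time asymptotics}

We make the assumptions of \cite[Theorem 1]{RS}, except that the zeros need not be simple.
\begin{enumerate}[(a)]
\item In $\{\Im k\ge0,\ k\ne0\}$ the function $a_1$ vanishes only at a point $ik_1$, $k_1>0$. In $\{\Im k\le0,\ k\ne0\}$ the function $a_2$ has no zeros.
\item $|\Im\nu(k)|<\frac12$ for all $k<0$, where
\[
\nu(k)=-\frac1{2\pi}\ln\big(1+r_1(k)r_2(k)\big)=\frac1{2\pi}\ln\big(a_1(k)a_2(k)\big)
\]
is the continuous branch with $\nu(-\infty)=0$.
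\end{enumerate}
Since \eqref{recover} gives both $q(x,t)$ and $q(-x,t)$, we take $x>0$. From now on $\xi=x/(4t)$ lies in a compact interval $\Xi\subset(0,\infty)$, and all estimates as $t\to\infty$ are uniform in $\xi\in\Xi$. Note that
\begin{equation}\label{z}
\Theta=\frac{z^2}4-2t\xi^2,\qquad z=\sqrt{8t}\,(k+\xi).
\end{equation}

We fix two constants that work for all $\xi\in\Xi$. The angle $\phi\in(0,\pi/2)$ is so large that $\arg(ik_1+\xi)<\phi$. The radius $\rho_0<\min(1,\min\Xi)$ is so small that in the disc $\mathbb D=\{|k+\xi|\le\rho_0\}$ we have $a_1a_2\ne0$, and the analytic continuation of $\nu$ satisfies $|\Im\nu|\le\frac12$. All powers take their principal values.

\subsection{Scalar factorization}

Define
\begin{equation}\label{delta}
\delta_2(k)=\delta(\xi,k)=\exp\left\{i\int_{-\infty}^{-\xi}\frac{\nu(s)}{s-k}\,ds\right\},\qquad
\delta_1(k)=\begin{cases}a_1(k)\delta_2(k),&\Im k>0,\\ \delta_2(k)/a_2(k),&\Im k<0.\end{cases}
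\end{equation}
The convergence of the improper integral is shown in the next proof. Let
\[
\Omega_1=\{k\ne-\xi:\ |\arg(-k-\xi)|\le\pi-\phi\},\qquad \Omega_2=\{k\ne-\xi:\ |\arg(k+\xi)|\le\pi-\phi\}.
\]
By the choice of $\phi$, neither $0$ nor $ik_1$ lies in $\Omega_1$.

\begin{proposition}\label{scalar}
For $j=1,2$, the function $\delta_j$ is analytic and zero-free in $\Omega_j$ and tends to $1$ as $k\to\infty$ there, uniformly in $\xi$. In $\mathbb D$,
\begin{equation}\label{h}
\delta_2(k)=(k+\xi)^{i\nu(k)}e^{h(k)},
\end{equation}
where $h$ is analytic and uniformly bounded.
\end{proposition}

\begin{proof}
By (a) and \eqref{Sinf}, $\ln a_1$ and $\ln a_2$ have analytic branches vanishing at infinity in the closed upper and lower halves of $\{\Re k\le-\xi\}$, respectively. For $\pi/2\le\alpha\le\pi$ put
\[
I_\alpha(k)=\frac1{2\pi i}\int_{-\xi}^{-\xi+\infty e^{i\alpha}}\frac{\ln a_1(s)}{s-k}\,ds
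+\frac1{2\pi i}\int_{-\xi}^{-\xi+\infty e^{-i\alpha}}\frac{\ln a_2(s)}{s-k}\,ds.
\]
For $\alpha<\pi$, \eqref{ainf} shows that the integrals converge absolutely and tend to $0$ as $k\to\infty$ at a positive angle from the two rays. By Cauchy's theorem, $I_\pi=\ln\delta_2$ also converges, and $e^{I_\alpha}$ equals $\delta_2$ for $|\arg(k+\xi)|<\alpha$ and $\delta_1$ in the complementary sector. The choice $\alpha=\pi-\phi/2$ proves the claim for $\delta_2$. The choice $\alpha=\pi/2$ proves it for $\delta_1$ when $|\arg(-k-\xi)|\le\phi$. The rest of $\Omega_1$ lies in $\Omega_2$, where we use \eqref{delta}, (a) and \eqref{Sinf}.

Finally, \eqref{h} holds with
\[
h(k)=i\int_{-\infty}^{-\xi-1}\frac{\nu(s)}{s-k}\,ds+i\int_{-\xi-1}^{-\xi}\frac{\nu(s)-\nu(k)}{s-k}\,ds-i\nu(k)\ln(k+\xi+1).\qedhere
\]
\end{proof}

We set
\begin{equation}\label{chi}
c_0=\frac{A\delta^2(\xi,0)}{2i},\qquad
\chi=h(-\xi)=\lim_{k\to-\xi}\big(\ln\delta(\xi,k)-i\nu(-\xi)\ln(k+\xi)\big).
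\end{equation}
These are the quantities $c_0(\xi)$ and $\chi(\xi,-\xi)$ of \cite{RS}, where the latter is written, after integration by parts, as $-i\int_{-\infty}^{-\xi}\ln(-\xi-s)\,d\nu(s)$.

\subsection{The local model}

The parabolic cylinder function $D_a(\zeta)$ is entire in $(a,\zeta)$ and satisfies \cite[9.246--9.248]{GR}
\begin{gather}
\label{Drec}
D_a'(\zeta)=-\tfrac\zeta2D_a(\zeta)+aD_{a-1}(\zeta)=\tfrac\zeta2D_a(\zeta)-D_{a+1}(\zeta),\\
\label{Dcon}
D_a(-\zeta)=e^{\pm i\pi a}D_a(\zeta)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\pm i\pi(a+1)/2}D_{-a-1}(\pm i\zeta),\\
\label{Das}
D_a(\zeta)=\zeta^ae^{-\zeta^2/4}\Big(1-\frac{a(a-1)}{2\zeta^2}+O(\zeta^{-4})\Big),\qquad\zeta\to\infty.
\end{gather}
Formula \eqref{Das} is uniform for bounded $a$ and for $\arg\zeta$ in compact subsets of $(-\frac{3\pi}4,\frac{3\pi}4)$. (For $\Re a\le-1$, apply Watson's lemma, with a rotated path, to $\Gamma(-a)e^{\zeta^2/4}D_a(\zeta)=\int_0^\infty s^{-a-1}e^{-\zeta s-s^2/2}ds$. The recurrence in \eqref{Drec} gives the other values of $a$.)

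For $k\in\mathbb D$, with $\nu=\nu(k)$ and $r_j=r_j(k)$, put
\[
g_\pm=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2}}{\Gamma(1\pm i\nu)},\qquad p_1=-\frac{r_1}{g_-},\qquad p_2=\frac{r_2}{g_+}.
\]
These functions are analytic in $\mathbb D$, whether or not $r_1$ or $r_2$ vanishes. The reflection formula for $\Gamma$ gives $\nu g_+g_-=1-e^{-2\pi\nu}=-r_1r_2$, that is,
\begin{equation}\label{pp}
p_1p_2=\nu.
\end{equation}
Treating $z$ for the moment as an independent variable, let $\omega=e^{i\pi/4}$, $\zeta_\pm=\omega^{\pm1}z$, and
\[
W(z)=e^{\pi\nu/4}\begin{pmatrix}D_{i\nu}(\zeta_+)&p_2D_{-i\nu-1}(\zeta_-)\\ p_1D_{i\nu-1}(\zeta_+)&D_{-i\nu}(\zeta_-)\end{pmatrix},\qquad
Q(z)=W(z)\,e^{iz^2\sigma_3/4}z^{-i\nu\sigma_3}.
\]

\begin{proposition}\label{model}
We have $\det W=1$ and
\begin{equation}\label{Wcon}
\sigma_3W(-z)\sigma_3=e^{\pi\nu}\,W(z)\begin{pmatrix}1&-r_2\\ r_1&1\end{pmatrix}.
\end{equation}
As $z\to\infty$, uniformly in $k\in\mathbb D$,
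\begin{equation}\label{Q}
Q(z)=I+\frac{Q_1}z+\frac{Q_2}{z^2}+O(z^{-3}),\qquad Q_1=\begin{pmatrix}0&\omega p_2\\ \bar\omega p_1&0\end{pmatrix},
\end{equation}
where $Q_2$ is diagonal and polynomial in $\nu$. The first column of \eqref{Q} holds for $\phi-\pi\le\arg z\le\phi$, and the second for $-\phi\le\arg z\le\pi-\phi$.
\end{proposition}

\begin{proof}
Expansion \eqref{Q} is \eqref{Das}, entry by entry. By \eqref{Drec} and \eqref{pp},
\[
W_z=\begin{pmatrix}-iz/2&-\bar\omega p_2\\-\omega p_1&iz/2\end{pmatrix}W.
\]
So $\det W$ does not depend on $z$, and it equals $1$ by \eqref{Q}. Formula \eqref{Dcon} gives
\begin{align*}
e^{-\pi\nu}D_{\pm i\nu}(-\zeta_\pm)&=D_{\pm i\nu}(\zeta_\pm)-\nu g_\mp D_{\mp i\nu-1}(\zeta_\mp),\\
e^{-\pi\nu}D_{\pm i\nu-1}(-\zeta_\pm)&=-D_{\pm i\nu-1}(\zeta_\pm)+g_\mp D_{\mp i\nu}(\zeta_\mp).
\end{align*}
In view of \eqref{pp}, these yield the four entries of \eqref{Wcon}.
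\end{proof}

\subsection{The Riemann--Hilbert problem}

Let $z$ again be given by \eqref{z}. Put
\[
\rho=\frac1{\ln t},\qquad \varepsilon=\frac{\ln t}{\sqrt t},\qquad \mu=\Im\nu(-\xi),\qquad d(k)=e^{2it\xi^2+h(k)}(8t)^{-i\nu(k)/2},
\]
and let $t$ be so large that $0<\rho<\rho_0$. Since $\nu(k)-\nu(-\xi)=O(1/\ln t)$ for $|k+\xi|\le\rho$,
\begin{equation}\label{d}
C^{-1}\le t^{-\mu/2}|d(k)|\le C,\qquad |k+\xi|\le\rho.
\end{equation}
This is the reason for the choice of $\rho$. For any matrix $X$ we write $\hat X=t^{-\mu\sigma_3/2}Xt^{\mu\sigma_3/2}$. Define
\[
M_0=\Phi_2W(z)^{-1}d^{-\sigma_3},\qquad M_1=\Psi_1\delta_1^{-\sigma_3},\qquad M_2=\Psi_2\delta_2^{-\sigma_3}.
\]
Every factor of $M_0$ is analytic in all of $\mathbb D$.

Consider the two lines $\gamma_1=-\xi+e^{i\phi}\mathbb R$ and $\gamma_2=-\xi+e^{-i\phi}\mathbb R$. We define a matrix $M(k)$ by its columns:
\begin{equation}\label{M}
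M^{(l)}=\begin{cases}
M_0^{(l)},&|k+\xi|<\rho,\\
M_1^{(l)},&|k+\xi|>\rho,\ \ k\text{ to the left of }\gamma_l,\\
M_2^{(l)},&|k+\xi|>\rho,\ \ k\text{ to the right of }\gamma_l.
\end{cases}
\end{equation}
The contour $\Sigma$ consists of the circle $|k+\xi|=\rho$, oriented clockwise, and the four rays of $\gamma_1\cup\gamma_2$ outside it, oriented upward. Boundary values from the left and right are denoted by $M_+$ and $M_-$.

\begin{proposition}\label{rhp}
The matrix $M$ has the following properties.
\begin{enumerate}[(i)]
\item It is analytic off $\Sigma\cup\{0\}$ and continuous up to $\Sigma$ from each component of $\mathbb C\setminus\Sigma$. Its principal part at $0$ is $R/k$, where $R=c_0\,y\,e_2^T$ and $y=M^{(1)}(0)$.
\item $M\to I$ as $k\to\infty$. As $k\to i\infty$, we have $2ikM_{12}\to q(x,t)$ and $2ikM_{21}\to\bar q(-x,t)$.
\item $M_+=M_-(I+w)$ on $\Sigma$. On the rays, the $L^1$, $L^2$ and $L^\infty$ norms of $\hat w$ are $O(t^{-n})$ for every $n$. On the circle,
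\begin{equation}\label{w}
\hat w=\frac{\hat B(k)}{k+\xi}+\frac{Q_2(k)}{8t(k+\xi)^2}+O(\varepsilon^3),\qquad
B=\frac{d^{\sigma_3}Q_1d^{-\sigma_3}}{\sqrt{8t}},
\end{equation}
and the first two terms are $O(\varepsilon)$ and $O(\varepsilon^2)$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=1,2$, the column $M_j^{(l)}$ is used in a half-plane contained in $\Omega_j$. The directions of this half-plane form a compact subset of the corresponding interval in Proposition~\ref{largek}. Near $k=0$ we have $M=M_2$, and far up the imaginary axis $M=(M_1^{(1)},M_2^{(2)})$. Hence (i) and (ii) follow from \eqref{res} and Propositions~\ref{largek} and~\ref{scalar}.

On the four rays, taken counterclockwise from $\arg(k+\xi)=\phi$, the four identities \eqref{four} give the jump relation with
\[
w=\frac{b\,e^{2i\Theta}}{\delta_1\delta_2}\begin{pmatrix}0&0\\1&0\end{pmatrix}\ \text{ on }\gamma_1,\qquad
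w=-\tilde b\,\delta_1\delta_2e^{-2i\Theta}\begin{pmatrix}0&1\\0&0\end{pmatrix}\ \text{ on }\gamma_2.
\]
There $\delta_j^{\pm1}=O(\rho^{-1/2})$ by Proposition~\ref{scalar}. With $s=|k+\xi|\ge1/\ln t$, formulas \eqref{Sinf} and \eqref{z} give $|w|\le C\rho^{-1}e^{4Ls-4ts^2\sin2\phi}$. This proves the claim on the rays.

In $\mathbb D$, by \eqref{z} and \eqref{h}, we have $e^{i\Theta}/\delta_2=e^{iz^2/4}z^{-i\nu}/d$. Therefore
\begin{equation}\label{M2}
M_2=M_0\,d^{\sigma_3}Q(z)\,d^{-\sigma_3}.
\end{equation}
For $\Im k>0$ we have $\delta_1=a_1\delta_2$ and $z^{-i\nu}=e^{\pi\nu}(-z)^{-i\nu}$. Using also $a_1a_2=e^{2\pi\nu}$, we find
\begin{align*}
M_1&=\Phi_2\,S\,(e^{\pi\nu}/a_1)^{\sigma_3}\,e^{iz^2\sigma_3/4}(-z)^{-i\nu\sigma_3}d^{-\sigma_3}\\
&=\Phi_2\,e^{\pi\nu}\begin{pmatrix}1&-r_2\\r_1&1\end{pmatrix}e^{iz^2\sigma_3/4}(-z)^{-i\nu\sigma_3}d^{-\sigma_3}.
\end{align*}
By \eqref{Wcon}, this says that
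\begin{equation}\label{M1}
M_1=M_0\,d^{\sigma_3}\,\sigma_3Q(-z)\sigma_3\,d^{-\sigma_3},
\end{equation}
and \eqref{M1} extends to $\mathbb D\cap\Omega_1$ by analytic continuation.

Thus, on the circle, the $l$-th column of $d^{-\sigma_3}(I+w)d^{\sigma_3}$ is that of $Q(z)$ to the right of $\gamma_l$, and that of $\sigma_3Q(-z)\sigma_3$ to the left. In each case the argument of $Q$ lies in the range where \eqref{Q} holds for that column. The two expansions coincide, because $Q_1$ is off-diagonal and $Q_2$ is diagonal. Since $|z|=\sqrt8/\varepsilon$ on the circle, \eqref{w} follows from \eqref{d}.
\end{proof}

Let
\[
(\mathcal C\eta)(k)=\frac1{2\pi i}\int_\Sigma\frac{\eta(s)}{s-k}\,ds,\qquad \mathcal T\eta=(\mathcal C_-\eta)\,w.
\]
The boundary value operator $\mathcal C_-$ is bounded on $L^2(\Sigma)$, as it is for any finite union of rays and circular arcs meeting transversally \cite{BK}. Its norm is invariant under translations and dilations of the contour, so it depends only on $\phi$.

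\begin{proposition}\label{moments}
For large $t$ the operator $1-\mathcal T$ is invertible on $L^2(\Sigma)$. For $m,n\in\{0,1\}$,
\begin{equation}\label{K}
K_{mn}:=-\frac1{2\pi i}\int_\Sigma k^{-n}\,(1-\mathcal T)^{-1}(k^{-m}w)\,dk
=\frac{B(-\xi)+\ell\sigma_3}{(-\xi)^{m+n}}+O(t^{-1}),
\end{equation}
where $\ell=i\nu(-\xi)\nu'(-\xi)\dfrac{\ln t}{8t}$.
\end{proposition}

\begin{proof}
Conjugation by $t^{-\mu\sigma_3/2}$ turns $\mathcal T$ into the operator $\hat{\mathcal T}\eta=(\mathcal C_-\eta)\hat w$. By Proposition~\ref{rhp},
\[
\|\hat{\mathcal T}\|=O(\varepsilon),\qquad \|\hat w\|_2=O(\rho^{1/2}\varepsilon),\qquad
\|\hat{\mathcal T}\eta\|_1\le C\rho^{1/2}\varepsilon\|\eta\|_2.
\]
So the Neumann series converges. Put $f=k^{-m}$ and $g=k^{-n}$; both are bounded on $\Sigma$ and analytic in $\mathbb D$. Then
\[
\hat K_{mn}=-\frac1{2\pi i}\sum_{j\ge0}\int_\Sigma g\,\hat{\mathcal T}^j(f\hat w)\,dk.
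\]
We evaluate this up to $O(\rho\varepsilon^3)$, which is the total size of the terms with $j\ge2$.

By \eqref{w} and the residue theorem, the term $j=0$ is $fg\hat B+(fgQ_2)'/(8t)$ at $k=-\xi$, to this accuracy.

In the term $j=1$ we may replace $\hat w$ by the function $w_1$ equal to $\hat B/(k+\xi)$ on the circle and $0$ on the rays, because $\|\hat w-w_1\|_2=O(\rho^{1/2}\varepsilon^2)$. On the circle,
\[
\mathcal C_-(fw_1)(k)=-\frac{(f\hat B)(k)-(f\hat B)(-\xi)}{k+\xi}.
\]
By the residue theorem again, this term contributes $-g(f\hat B)'\hat B$ at $k=-\xi$.

Undoing the conjugation multiplies the error by at most $t^{|\mu|}$. By (b), $t^{|\mu|}\rho\varepsilon^3=t^{-3/2+|\mu|}\ln^2t=O(t^{-1})$. Hence
\[
K_{mn}=\big(fgB-f'gB^2-fgB'B\big)\big|_{k=-\xi}+O(t^{-1}).
\]
Finally, $B^2=\frac{\nu}{8t}I$ by \eqref{pp}, and $2d'/d=-i\nu'\ln t+O(1)$ at $k=-\xi$. So at this point
\[
B'B=\frac{2d'}d\,\sigma_3B^2+\frac{Q_1'Q_1}{8t}=-\ell\sigma_3+O(t^{-1}).\qedhere
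\]
\end{proof}

\subsection{Asymptotic formulas}

\begin{theorem}\label{main}
Let $q$ be a solution of \eqref{ivp} whose spectral functions satisfy (a) and (b). For $\xi=x/(4t)>0$, let $\nu,\nu',r_1,r_2$ denote the values at $k=-\xi$, and put
\[
\mu=\Im\nu,\qquad \psi=4t\xi^2-\Re\nu\,\ln t.
\]
Then, as $t\to\infty$,
\begin{align}
\label{left}
q(-x,t)&=t^{-\frac12-\mu}\alpha_1e^{i\psi}+O(t^{-1}+t^{-1-2\mu}),\\
\nonumber
q(x,t)&=A\delta^2(\xi,0)+t^{-\frac12-\mu}\alpha_2e^{-i\psi}+t^{-\frac12+\mu}\alpha_3e^{i\psi}\\
\label{right}
&\qquad+\alpha_4\,t^{-1}\ln t+O(t^{-1}+t^{-1-2\mu}),
\end{align}
uniformly for $\xi$ in compact subsets of $(0,\infty)$. Here $\delta$, $c_0$, $\chi$ are given by \eqref{delta} and \eqref{chi}, and
\begin{align*}
\overline{\alpha_1}&=-\frac{e^{\pi i/4}}{2\sqrt\pi}\,r_1\,\Gamma(1-i\nu)\,e^{\pi\nu/2-2\chi}\,8^{i\nu},&
\alpha_2&=-\frac{c_0^2}{\xi^2}\,\overline{\alpha_1},\\
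\alpha_3&=\frac{e^{3\pi i/4}}{2\sqrt\pi}\,r_2\,\Gamma(1+i\nu)\,e^{\pi\nu/2+2\chi}\,8^{-i\nu},&
\alpha_4&=\frac{i\nu\nu'}{4\xi}\,A\delta^2(\xi,0).
\end{align*}
\end{theorem}

\begin{remark}[The statement in \cite{RS}]\label{compare}
If $r_1r_2\ne0$, then \eqref{pp} can be written as $r_1r_2\Gamma(1\pm i\nu)\Gamma(\mp i\nu)=\mp2\pi ie^{-\pi\nu}$. Hence
\[
\overline{\alpha_1}=\frac{\sqrt\pi\,e^{-\frac\pi2\nu-\frac{\pi i}4-2\chi+3i\nu\ln2}}{r_2\,\Gamma(i\nu)},\qquad
\alpha_3=\frac{\sqrt\pi\,e^{-\frac\pi2\nu+\frac{\pi i}4+2\chi-3i\nu\ln2}}{r_1\,\Gamma(-i\nu)}.
\]
So $\alpha_1,\alpha_2,\alpha_3$ are the amplitudes $\alpha_1(-\xi),\alpha_2(\xi),\alpha_3(\xi)$ of \cite[Theorem~1]{RS}. The four formulas of that theorem follow, with its labels.
\begin{description}
\item[(i)] The error in \eqref{left} is $O(t^{-1})$ for $\mu\ge0$ and $O(t^{-1+2|\mu|})$ for $\mu<0$. This is the bound $R_1$ of \cite{RS}, without its logarithm at $\mu=0$.
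\item[(ii)(a)] If $\mu\le-\frac16$, then $-\frac12+\mu\le-1+2|\mu|$. The terms of \eqref{right} with $\alpha_3$ and $\alpha_4$ go into a remainder $O(t^{-1+2|\mu|})$, which is $R_1$.
\item[(ii)(b)] If $|\mu|<\frac16$, the second line of \eqref{right} is $O(t^{-1+2|\mu|})$ for $\mu\ne0$ and $O(t^{-1}\ln t)$ for $\mu=0$. This is $R_3$.
\item[(ii)(c)] If $\mu\ge\frac16$, then $-\frac12-\mu\le-1+2\mu$. The terms with $\alpha_2$ and $\alpha_4$ go into a remainder $O(t^{-1+2\mu})$, which is $R_2$.
\end{description}
\end{remark}

\begin{remark}[Two adjustments]\label{fix}
When exactly one of $r_1,r_2$ vanishes at $-\xi$, we have $\nu=0$, and \cite{RS} lists the amplitudes separately. The values listed there are ours without the factors $e^{\pm2\chi}$. In this case $\chi=i\int_{-\infty}^{-\xi}\nu(s)(s+\xi)^{-1}ds$, and the nonzero listed values are correct only if $e^{2\chi}=1$. The same factors appear if one passes to the limit in the generic formulas of \cite{RS}.

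The remainders in (i), (ii)(a) and (ii)(c) are uniform as written. In (ii)(b), on a set where $\mu$ approaches $0$, uniformity must be understood as the bound $O(t^{-1+2|\mu|}+t^{-1}\ln t)$. By \eqref{right}, the logarithm cannot be dropped near a zero of $\mu$ at which $\nu\nu'\ne0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=M_+-M_-=M_-w$, which lies in $L^1(\Sigma)\cap L^2(\Sigma)$. By Proposition~\ref{rhp} and Cauchy's formula, applied in each component of $\mathbb C\setminus\Sigma$,
\begin{equation}\label{cauchy}
M(k)=I+\frac Rk+(\mathcal C\eta)(k),\qquad R=c_0\,y\,e_2^T.
\end{equation}
Taking the boundary value from the right and multiplying by $w$ gives $\eta=(I+R/k)w+\mathcal T\eta$. Since $\mathcal T$ commutes with left multiplication by constant matrices,
\[
\eta=(1-\mathcal T)^{-1}w+R\,(1-\mathcal T)^{-1}(w/k).
\]
The first column of \eqref{cauchy} at $k=0$ now reads $y=e_1-(K_{01}+RK_{11})e_1$. As $RK_{11}e_1=c_0(K_{11})_{21}\,y$ and $K_{11}\to0$, we obtain
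\[
y=\begin{pmatrix}y_1\\y_2\end{pmatrix}=\frac{e_1-K_{01}e_1}{1+c_0(K_{11})_{21}}.
\]
Letting $k\to i\infty$ in \eqref{cauchy} gives $k(M-I)\to K_{00}+R(I+K_{10})$. By Proposition~\ref{rhp}(ii),
\[
\frac{q(x,t)}{2i}=(K_{00})_{12}+c_0y_1\big(1+(K_{10})_{22}\big),\qquad
\frac{\bar q(-x,t)}{2i}=(K_{00})_{21}+c_0y_2(K_{10})_{21}.
\]
These identities are exact. Insert \eqref{K}, with $B=B(-\xi)$. Since $B$ is off-diagonal and $B_{21}=O(t^{-1/2-\mu})$, we get, up to errors $O(t^{-1}+t^{-1-2\mu})$,
\[
q(x,t)=2iB_{12}+2ic_0\Big(1+\frac{2\ell}\xi-\frac{c_0B_{21}}{\xi^2}\Big),\qquad \bar q(-x,t)=2iB_{21}.
\]
Here $2ic_0=A\delta^2(\xi,0)$, and the definitions of $B$, $d$ and $p_j$ give
\[
2iB_{12}=\frac{2i\omega p_2d^2}{\sqrt{8t}}=t^{-\frac12+\mu}\alpha_3e^{i\psi},\qquad
2iB_{21}=\frac{2i\bar\omega p_1d^{-2}}{\sqrt{8t}}=t^{-\frac12-\mu}\,\overline{\alpha_1}\,e^{-i\psi}.
\]
This proves \eqref{left} and \eqref{right}.
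\end{proof}

\end{document}
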